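\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Edge solitons on rough boundaries of longitudinally driven photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An envelope theory with error bounds is developed for periodically driven Kerr lattices whose edge need not be periodic. The driving period is arbitrary. The edge is required to carry a single, uniformly nonresonant channel. This property is shown to survive a positive density of well-separated strong defects. A pulse of amplitude $\mu$ then follows a nonlinear Schr\"odinger equation over $O(\mu^{-2})$ lattice cells, with relative error $O(\mu)$. The coefficients are local averages of the linear scattering state. An edge soliton crosses an isolated defect and acquires only a constant phase, to this accuracy. On a random edge the envelope obeys a deterministic averaged equation, while the arrival time performs a Brownian motion. Honeycomb and staggered square lattices are treated. In the latter, random defects create solitons on an edge that has no dispersion when clean.
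\end{abstract}

\maketitle

\section{Introduction}

Arrays of helical waveguides carry edge waves that travel in one direction \cite{Rechtsman}. In a Kerr medium these waves can form solitons \cite{ACM,LC}, and soliton-like edge states have been observed \cite{MR}. Ablowitz and Cole \cite{AC} derived tight-binding models for general sublattice rotations and obtained a nonlinear Schr\"odinger (NLS) equation for the edge envelope. Their expansion is formal, and it assumes rapid rotation and a periodic edge. It omits the modes at the Floquet edge, that is, at quasi-energy $\pi/T$. The passage of a soliton around a defect was shown numerically.

Ivanov \emph{et al.} \cite{Ivanov} later derived the NLS equation formally for an arbitrary period, again on a periodic edge. Narrow, strongly nonlinear pulses were found to radiate \cite{ACHR,JC}. Snee and Ma \cite{SM} simulated defect crossings in a mechanical lattice and raised the problem of a scattering theory for edge solitons.

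The rigorous results on imperfect edges that we know are linear. They include absolutely continuous edge spectrum \cite{BW} and scattering theory for Dirac models with a decaying perturbation \cite{CB} or a bend \cite{Drouot}. The change of the linear edge velocity under disorder was studied in \cite{KGR}. Error bounds for NLS approximations are known in translation-invariant settings \cite{KSM,DST}. For random chains, a Korteweg--de Vries approximation was proved under a special transparency condition on the masses \cite{MW}.

Here we prove an NLS approximation on edges with no translation symmetry. The driving period and the spectral gap are arbitrary. The defects need not be weak, and the pulse may cross $O(\mu^{-2})$ of them during one dispersion length. They then change the envelope equation at leading order. The main step is to replace the Bloch wave by a scattering state that stays bounded along the whole edge, and to use its time of flight as a coordinate.

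Several tools are borrowed. These are the extended Floquet space \cite{Howland}, exponential weights \cite{CT,HN}, the relation between delay and stored power \cite{Smith}, the Gronwall argument of \cite{KSM}, and guiding-center averaging \cite{HK}. The flux argument for a single linear defect is that of \cite{CB,Drouot}.

Section~\ref{s:model} introduces the model and the hypothesis on the edge. Section~\ref{s:lin} describes the linear states and verifies the hypothesis for two lattices. The envelope theorems are in Sec.~\ref{s:sol}, and they are applied to defects in Sec.~\ref{s:def}. Section~\ref{s:con} concludes. The longer proofs are in the appendices.

\section{Tight-binding model}\label{s:model}

Divide the lattice $\Lambda$ into slices $\Lambda_m$, $m\in\mathbb Z$, transverse to the edge. A slice may be infinite, and different slices may have different shapes. We take them wide enough that only adjacent slices are coupled. The field $u_m(z)\in\ell^2(\Lambda_m)$ obeys
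\begin{equation}\label{dnls}
i u_z-H(z)u+\sigma|u|^2u=0,\qquad
(Hu)_m=B_mu_m+W_mu_{m+1}+W_{m-1}^*u_{m-1}.
\end{equation}
Here $\sigma$ is real and the nonlinearity acts site by site. The operator $H(z)$ is self-adjoint, $T$-periodic and piecewise continuous, with $\|H(z)\|\le h$. The $\ell^2$ norm is conserved, so solutions are global.

The equations of \cite{AC} for synchronized rotation have this form. For unsynchronized rotation their terms $\mathbb R_j$ are not self-adjoint, and our results concern the self-adjoint part of that model.

Let $\cX_m$ and $\cY_m$ be the $T$-periodic functions of class $L^2$ and $H^1$ with values in $\ell^2(\Lambda_m)$. Inner products include the average over a period and are linear in the second argument. Set $\cH=\bigoplus_m\cX_m$ and
\[
K=-i\partial_z+H(z),\qquad K_\nu=e^{\nu m}Ke^{-\nu m}.
\]
These operators have domain $\bigoplus_m\cY_m$, and $K_\nu^*=K_{-\nu}$. A linear Floquet mode $e^{-i\lambda z}\varphi(z)$ solves $K\varphi=\lambda\varphi$. Let $\cN(\lambda)$ be the space of such solutions with $e^{-\nu|m|}\varphi\in\cH$.

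\medskip\noindent\textbf{Definition.} The edge is \emph{one-way} at $\lambda_0\in\mathbb R$ if there are $\nu>0$ and $M$ such that
\begin{enumerate}
\item[(i)] $K_\nu-\lambda_0$ is invertible, with $\|(K_\nu-\lambda_0)^{-1}\|\le M$;
\item[(ii)] $\dim\cN(\lambda_0)=1$.
\end{enumerate}
Let $U$ be the linear propagator over one period. By variation of constants, (i) holds for some $M$ exactly when $e^{\nu m}Ue^{-\nu m}-e^{-i\lambda_0T}$ is invertible.

Below, $c$ and $C$ are positive constants. They depend on the edge only through $T,h,\lambda_0,\nu,M$.

\section{Linear edge states}\label{s:lin}

The mean power flux from slice $m$ to slice $m+1$ is $\cJ_m(v,v)$, where
\[
\cJ_m(v,w)=i\ip{v_m}{W_mw_{m+1}}-i\ip{W_mv_{m+1}}{w_m}.
\]

\begin{proposition}\label{p:state}
Let the edge be one-way at $\lambda_0$. After reversing $m$ if necessary, $\cN(\lambda)$ is spanned, for real $\lambda$ near $\lambda_0$, by a state $\varphi(\lambda)$ with flux $1$ through every cross section. It satisfies
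\[
c\le\|\varphi_m(\lambda)\|_{\cX_m},\qquad \|\varphi_m(\lambda)\|_{\cY_m}\le C .
\]
The functions $\rho_m(\lambda)=\|\varphi_m(\lambda)\|^2_{\cX_m}$ are analytic and uniformly bounded in a disc about $\lambda_0$ that does not depend on $m$.
\end{proposition}

The proof is in Appendix~\ref{a:green}. Write $\varphi=\varphi(\lambda_0)$ and define
\begin{equation}\label{coef}
\rho_m=\rho_m(\lambda_0),\qquad \beta_m=\rho_m'(\lambda_0),\qquad
g_m=\frac1T\int_0^T\sum_{x\in\Lambda_m}|\varphi_x(z)|^4\,dz .
\end{equation}
These three sequences are bounded. Since $\rho_m$ is stored power divided by flux, it is the dwell time in slice $m$. The time of flight $\tau_m$ is defined by $\tau_0=0$ and $\tau_m-\tau_{m-1}=\rho_m$.

On a periodic edge the hypothesis can be read from a band diagram. Let $K(k)=-i\partial_z+B+We^{ik}+W^*e^{-ik}$.

\begin{proposition}\label{p:per}
Suppose that $\lambda_0$ lies in the spectrum of $K(k)$ for exactly one real $k_0$ modulo $2\pi$. Suppose that it is an isolated simple eigenvalue there, on a branch $\alpha(k)$ with $\alpha'(k_0)\ne0$. Then the edge is one-way at $\lambda_0$, and
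\begin{equation}\label{clean}
\rho_m=1/|\alpha'(k_0)|,\qquad \beta_m=-\alpha''(k_0)/|\alpha'(k_0)|^3 .
\end{equation}
\end{proposition}

This is also proved in Appendix~\ref{a:green}.

\subsection{Honeycomb lattice}

Consider the zig-zag edge of \cite{AC}, with isotropic waveguides rotating in phase. With unit hopping, the equations are
\begin{align}
i\,\frac{da_{mn}}{dz}&+f_0b_{mn}+f_1b_{m-1,n-1}+f_2b_{m+1,n-1}+\sigma|a_{mn}|^2a_{mn}=0,\nonumber\\
i\,\frac{db_{mn}}{dz}&+\bar f_0a_{mn}+\bar f_1a_{m+1,n+1}+\bar f_2a_{m-1,n+1}+\sigma|b_{mn}|^2b_{mn}=0,\label{honey}
\end{align}
where $f_j=\exp[i\kappa\sin(z/\epsilon+2\pi j/3)]$. The $a$ sites have $n\ge1$, the $b$ sites have $n\ge0$, and $m+n$ has fixed parity. A slice consists of two consecutive rows, so a Bloch factor $e^{im\omega}$ corresponds to $k=2\omega$. In terms of Bessel functions, put
\[
\Gamma=\sum_{l\ne0}l^{-1}J_l(\kappa)^2\sin(2\pi l/3).
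\]

\begin{proposition}\label{p:honey}
Let $J_0(\kappa)\ne0$, $\Gamma\neq0$ and $|x|<3\sqrt3\,|\Gamma|$. For all sufficiently small $\epsilon$, the edge (\ref{honey}) satisfies the hypotheses of Proposition~\ref{p:per} at $\lambda_0=\epsilon x$. Near the crossing, $\alpha=6\epsilon\Gamma\sin2\omega+O(\epsilon^2)$, also after differentiation in $\omega$.
\end{proposition}

The conditions on $\kappa$ exclude only a discrete set, since $J_0$ and $\Gamma$ are analytic and nonzero for small $\kappa>0$. The leading term of the band was obtained asymptotically in \cite{ACM,AC}. Appendix~\ref{a:honey} shows that no other spectrum meets $\lambda_0$.

\subsection{Staggered square lattice}\label{s:square}

Our second example has a finite period and includes the Floquet edge. It is the four-step model of \cite{Rudner}, an idealization of $\pi$-offset rotation \cite{LRC}. The $b$ sites are $(2m,2n)$ and the $a$ sites are $(2m+1,2n+1)$, with $n\ge0$. In the four quarters of the period, each $b$ site is coupled to the $a$ site displaced from it by
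\[
(1,1),\quad(-1,1),\quad(-1,-1),\quad(1,-1),
\]
if that site exists. Each coupling has the two-site propagator $i\sigma_x$, a complete transfer. Following a site through the four steps shows that $U$ is the identity except on $b_m=u_{(2m,0)}$, where $(Ub)_m=-b_{m-1}$.

Now add a side waveguide $c_m$ at $(2m-1,-1)$. In the third quarter, couple it to $b_m$ with propagator $e^{i\vartheta_m\sigma_x}$. In the fourth quarter, let it acquire the phase $e^{-i\xi_m}$. The parameters may vary arbitrarily with $m$. With $r_m=\cos\vartheta_m\in[0,1]$,
\begin{equation}\label{side}
(Ub)_m=-r_mb_{m-1}+i\sin\vartheta_m\,c_m,\qquad
(Uc)_m=e^{-i\xi_m}\left(-i\sin\vartheta_m\,b_{m-1}+r_mc_m\right).
\end{equation}
Put $x_m=\lambda_0T-\xi_m$. A clean cell is represented by $r_m=1$, $x_m=\pi$. Assume
\begin{equation}\label{nonres}
e^{-i\lambda_0T}\ne1,\qquad \inf_m|e^{-ix_m}-r_m|>0 .
\end{equation}

The equation $Uv=e^{-i\lambda_0T}v$ forces $v$ to vanish on all other sites, and gives
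\[
c_m=\frac{-i\sin\vartheta_m}{e^{-ix_m}-r_m}\,b_{m-1},\qquad
b_m=e^{i\lambda_0T}\,\frac{1-r_me^{-ix_m}}{e^{-ix_m}-r_m}\,b_{m-1}.
\]
The last multiplier has modulus one, so (ii) holds. With a source term and the weight $e^{-\nu m}$, the same recursion is a contraction with ratio $e^{-\nu}$. This proves (i). Thus every edge satisfying (\ref{nonres}) is one-way, whatever the density and strength of the defects.

Let slice $m$ consist of columns $2m-1$ and $2m$. Unit flux means $|b_m|^2=T$. Power crosses between slices only in the first quarter, when inflow and outflow are equal. The power in a slice is therefore constant, and
\begin{equation}\label{poisson}
\rho_m=T\,[1+P_{r_m}(x_m)],\qquad \beta_m=T^2P_{r_m}'(x_m),\qquad
P_r(x)=\frac{1-r^2}{1-2r\cos x+r^2}.
\end{equation}
If $x_m=0$ and $r_m\uparrow1$ along a subsequence, then $\rho_m$ is unbounded and the edge is not one-way. The hypothesis is therefore stronger than a nontrivial bulk invariant.

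\section{Edge solitons}\label{s:sol}

Let $\mu>0$ be small. Define step functions by $\beta^\mu(X)=\beta_m$ and $g^\mu(X)=g_m$ for $\mu^2(m-1)<X\le\mu^2m$. The envelope evolves in the distance $X$ along the edge, as a function of a retarded time $t$:
\begin{equation}\label{env}
iA_X-\tfrac12\beta^\mu(X)A_{tt}+\sigma g^\mu(X)|A|^2A=0,\qquad A(0,t)=A_0(t).
\end{equation}
Throughout, $A_0$ is a fixed Schwartz function and $0<L<L'$. We use the norm
\[
\|A\|_\Sigma=\sum_{j+l\le10}\|t^j\partial_t^lA\|_{L^2}.
\]
The launched pulse and the predicted field are
\begin{equation}\label{ansatz}
u^0_m=\mu A_0(-\mu\tau_m)\varphi_m(0),\qquad
\mathcal U[A]_m(z)=\mu e^{-i\lambda_0z}A\big(\mu^2m,\ \mu(z-\tau_m)\big)\varphi_m(z).
\end{equation}
We set $\mathcal U[A]_m=0$ for $\mu^2|m|>L'$. Let $I_\mu=[\tau_{-n},\tau_n]$ with $n=\lfloor L/\mu^2\rfloor$. This is the range of $z$ over which the pulse travels $n$ slices in either direction.

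\begin{theorem}\label{t:env}
Let the edge be one-way at $\lambda_0$, and fix $R>0$. There are $\mu_0$ and $C$ with the following property. Suppose $\mu\le\mu_0$, and $A$ solves (\ref{env}) for $|X|\le L'$ with $\|A(X)\|_\Sigma\le R$. Then every solution of (\ref{dnls}) with $\|u(0)-u^0\|_{\ell^2}\le R\mu^{3/2}$ satisfies
\[
\sup_{z\in I_\mu}\|u(z)-\mathcal U[A](z)\|_{\ell^2}\le C\mu^{3/2}.
\]
Such an $A$ exists on every one-way edge if $R$ is large and $L'$ is small, both independently of $\mu$.
\end{theorem}

The pulse has $\|u^0\|^2_{\ell^2}=\mu\int|A_0|^2dt+O(\mu^2)$, so the relative error is $O(\mu)$. The norm is taken over the whole lattice. It therefore bounds reflection, radiation into the bulk, and light left behind at defects.

When the coefficients have spatial averages, $L$ can be arbitrary. Given numbers $\bar\beta$ and $\bar g$, let $\bar A$ be the global Schwartz solution \cite{Cazenave} of
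\begin{equation}\label{avg}
i\bar A_X-\tfrac12\bar\beta\bar A_{tt}+\sigma\bar g|\bar A|^2\bar A=0,\qquad \bar A(0,t)=A_0(t).
\end{equation}
Put
\[
\delta=\sup_{|X|\le L'}\left(\Big|\int_0^X(\beta^\mu-\bar\beta)\Big|+\Big|\int_0^X(g^\mu-\bar g)\Big|\right).
\]

\begin{theorem}\label{t:avg}
Let the edge be one-way at $\lambda_0$, and fix any $L<L'$ and $R$. If $\mu$ and $\delta$ are sufficiently small, every solution with $\|u(0)-u^0\|_{\ell^2}\le R\mu^{3/2}$ satisfies
\begin{equation}\label{avgerr}
\sup_{z\in I_\mu}\|u(z)-\mathcal U[\bar A](z)\|_{\ell^2}\le C\mu^{1/2}(\mu+\delta).
\end{equation}
\end{theorem}

Both theorems are proved in Appendix~\ref{a:asym}. Their constants also depend on $\sigma,A_0,R,L,L'$, and those of Theorem~\ref{t:avg} on $\bar\beta,\bar g$.

We have $\delta\to0$ as $\mu\to0$ whenever $\beta_m$ and $g_m$ have Ces\`aro means $\bar\beta$ and $\bar g$ in both directions. This holds almost surely on a stationary ergodic one-way edge. If $\sigma\bar\beta\bar g<0$, Theorem~\ref{t:avg} applies to the soliton
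\begin{equation}\label{soliton}
\bar A=\sqrt{-\frac{\bar\beta}{\sigma\bar g}}\ \mathrm{sech}(t)\,e^{-i\bar\beta X/2}.
\end{equation}

On a periodic edge $\delta=0$. By (\ref{clean}), the condition for a soliton is then $\sigma\alpha''>0$, in agreement with \cite{AC}. For the honeycomb edge of Proposition~\ref{p:honey}, with $x\neq0$ and $\epsilon$ small, this reads $\sigma x<0$.

\section{Lattice defects}\label{s:def}

A \emph{finite defect} is a bounded, self-adjoint, $T$-periodic perturbation $V(z)$ that acts on finitely many sites and preserves the form (\ref{dnls}). Its size is arbitrary. To remove a waveguide, cut its bonds and give it the on-site value $\lambda_0+\pi/T$. To add one, couple such a dormant site to the lattice. The notch of \cite{AC} is a finite defect.

\begin{theorem}\label{t:def}
(a) Let $H$ be one-way at $\lambda_0$, let $V$ be a finite defect, and let $\lambda$ be real with $|\lambda-\lambda_0|\le1/(2M)$. Then $H+V$ is one-way at $\lambda$ if and only if $\lambda$ is not an eigenvalue of $K+V$. Only finitely many $\lambda$ in this interval are eigenvalues.

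(b) Given $T,h,\lambda_0,\nu,M$, there are $\ell$ and $\varepsilon_0>0$ with the following property. Suppose every stretch of $\ell$ consecutive slices of $H$ coincides with a stretch of some edge that is one-way with these constants. Let $E(z)$ be any self-adjoint $T$-periodic perturbation of the form (\ref{dnls}) with $\|E(z)\|\le\varepsilon_0$. Then $H+E$ is one-way with constants $\nu$ and $4M$.

In both cases the direction of propagation is unchanged.
\end{theorem}

The proof is in Appendix~\ref{a:def}. Now take a periodic edge as in Proposition~\ref{p:per} and any finite list of defects. For all but finitely many nearby quasi-energies, each single-defect edge is one-way by (a). By (b), copies of the defects can then be placed anywhere, subject to a fixed minimum spacing, and weak disorder can be added at every site. Theorem~\ref{t:env} holds uniformly over all these edges.

\subsection{An isolated defect}

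Let $\varphi^{\rm cl}$ be the state of the periodic edge, and add one defect with no eigenvalue at $\lambda_0$. Appendix~\ref{a:def} shows that, up to terms decaying exponentially away from the defect,
\begin{equation}\label{scat}
\varphi=\varphi^{\rm cl}\ \text{ before it},\qquad
\varphi=S\varphi^{\rm cl}\ \text{ after it},\qquad |S|=1 .
\end{equation}
By the locality estimate (\ref{local}), $\rho_m,\beta_m,g_m$ approach their clean values exponentially. With the clean values as $\bar\beta$ and $\bar g$, we get $\delta=O(\mu^2)$ and $\tau_m=m/|\alpha'|+O(1)$. A bounded change in $\tau_m$ changes (\ref{ansatz}) by $O(\mu^{3/2})$ in $\ell^2$.

Theorem~\ref{t:avg} now gives the scattering law. Launch a clean-edge soliton a distance of order $\mu^{-2}$ before the defect, and observe it a comparable distance beyond. \emph{It equals $S$ times the undisturbed soliton, with $\ell^2$ error $O(\mu^{3/2})$.} This covers a notch in the honeycomb edge of Proposition~\ref{p:honey}, apart from finitely many quasi-energies near $\lambda_0$.

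\subsection{Random defects}

\begin{theorem}\label{t:rand}
Let $(B_m,W_m)$ be a fixed function of finitely many neighboring terms of an independent, identically distributed sequence. Suppose all realizations are one-way at $\lambda_0$, with the same constants and direction. Put
\[
\bar\rho=\mathbb E\rho_0,\qquad\bar\beta=\mathbb E\beta_0,\qquad\bar g=\mathbb Eg_0 .
\]
Then $\mathbb E\delta\le C\mu$. Hence, for each $Q\ge1$ and all small $\mu$, the error in (\ref{avgerr}) is at most $CQ\mu^{3/2}$ with probability at least $1-C/Q$. Moreover, as processes in $X\in[0,L]$,
\[
\mu\Big(\tau_{\lfloor X/\mu^2\rfloor}-\bar\rho X/\mu^2\Big)\ \Longrightarrow\ \varsigma\,\mathfrak B(X),\qquad
\varsigma^2=\sum_m\mathrm{Cov}(\rho_0,\rho_m),
\]
where $\mathfrak B$ is a standard Brownian motion.
\end{theorem}

The proof is in Appendix~\ref{a:def}. For example, divide a periodic edge into sufficiently long cells, and treat each cell as one slice. At the center of each cell, independently place one defect from a finite list, or none. If no defect in the list has an eigenvalue at $\lambda_0$, Theorem~\ref{t:def} supplies the hypothesis.

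The envelope is thus deterministic. When $\varsigma>0$, the arrival time fluctuates on the scale $\mu^{-1}$ of the pulse length. A similar separation of shape and arrival time is known for linear pulses in randomly layered media \cite{FGPS}.

For an explicit case, take the lattice of Sec.~\ref{s:square} at $\lambda_0=\pi/T$. Independently give each cell, with probability $p$, a side waveguide with parameters $0<r<1$ and $0<x<\pi$. By (\ref{poisson}),
\[
\bar\rho=T[1+pP_r(x)],\qquad
\bar\beta=-\frac{2pT^2r(1-r^2)\sin x}{(1-2r\cos x+r^2)^2},\qquad
\varsigma^2=p(1-p)T^2P_r(x)^2 .
\]
The clean edge has $\bar\beta=0$, so its envelope equation has no soliton (\ref{soliton}). For $\sigma>0$ and \emph{every} $p\in(0,1]$, the disordered edge carries one. The underlying mechanism is the resonator-induced dispersion of \cite{HBP}, where the resonators form a regular chain.

\section{Conclusions}\label{s:con}

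The NLS description of edge solitons holds, with error bounds, at any driving period and on non-periodic one-way edges. A single defect contributes a phase. A positive density of defects changes the velocity, dispersion and nonlinearity through the averages of (\ref{coef}), and can create solitons.

The results concern the tight-binding system, small amplitudes, one channel and distances $O(\mu^{-2})$. They do not assert that exact traveling waves exist, and they do not cover edges with arbitrarily sharp resonances at $\lambda_0$. For the helical honeycomb model we verified the hypothesis only under rapid rotation. At other periods it reduces to the band condition of Proposition~\ref{p:per}.

\appendix

\section{Green operators}\label{a:green}

\subsection{The scattering state}

We first use only (i). For complex $\lambda$ with $|\lambda-\lambda_0|\le1/(2M)$, the operators $K_{\pm\nu}-\lambda$ have inverses of norm at most $2M$. Define
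\[
G^\pm(\lambda)=e^{\pm\nu m}(K_{\mp\nu}-\lambda)^{-1}e^{\mp\nu m},\qquad D=G^+-G^- .
\]
Both $G^\pm$ are right inverses of $K-\lambda$. Their blocks are analytic in $\lambda$, and
\begin{equation}\label{Gbd}
\|G^\pm_{mj}\|_{\cX_j\to\cY_m}\le Ce^{\pm\nu(m-j)},\qquad
G^-_{mj}(\lambda)=G^+_{jm}(\bar\lambda)^* .
\end{equation}
If $f$ is supported on finitely many slices, then $Df\in\cN(\lambda)$.

Let $\chi_j$ be the indicator of $m>j$, and put $F_j=[K,\chi_j]$. This operator involves only slices $j$ and $j+1$, and $\cJ_j(v,w)=i\ip{v}{F_jw}$. For $w\in\cN(\lambda)$ we have $(K-\lambda)\chi_jw=F_jw$. Uniqueness in the two weighted spaces gives
\[
\chi_jw=G^+F_jw,\qquad (1-\chi_j)w=-G^-F_jw .
\]
Adding these,
\begin{equation}\label{repr}
w=DF_jw .
\end{equation}

Thus $D$ has range $\cN(\lambda)$. The compression $\Pi_j$ of $DF_j$ to $\cX_j\oplus\cX_{j+1}$ is a projection of rank $\dim\cN(\lambda)$. It is norm continuous in $\lambda$. Projections at distance less than one have equal rank, so under (ii) this rank is one throughout the disc.

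For real $\lambda$, the form $-iD$ is Hermitian by (\ref{Gbd}). Since it has rank one,
\begin{equation}\label{rankone}
D_{mj}=i\,d\,\varphi_m\ip{\varphi_j}{\cdot},\qquad d=\pm1,
\end{equation}
for some $\varphi\in\cN(\lambda)$. Inserting $w=\varphi$ in (\ref{repr}) gives $\cJ_j(\varphi,\varphi)=d$. We orient the edge so that $d=1$ at $\lambda_0$.

Now $\|\varphi_j\|^2=\|D_{jj}\|\le C$, and the equation bounds $\varphi_j$ in $\cY_j$. The flux identity gives $1\le2h\|\varphi_j\|\|\varphi_{j+1}\|$, and hence the lower bound. In particular $d$ is constant in $\lambda$, by continuity of $D_{jj}$. Finally, $\rho_j(\lambda)=-i\,\mathrm{tr}\,D_{jj}(\lambda)$ is analytic and bounded. This proves Proposition~\ref{p:state}.

For Proposition~\ref{p:per}, note that $K_\nu$ has symbol $K(k+i\nu)$. By analytic perturbation theory and compactness in $k$, the resolvent $(K(k)-\lambda_0)^{-1}$ has just one singularity modulo $2\pi$ in a strip $|\mathrm{Im}\,k|\le\nu$. It is a simple pole at $k_0$ with rank-one residue. This gives (i). Shifting the Fourier contour across the pole shows that $D$ has rank one, which gives (ii). Since $\ip{\varphi_0}{K'(k)\varphi_0}$ is the flux, the Hellmann--Feynman formula gives $\rho(\lambda)=1/|\alpha'(k(\lambda))|$. Differentiating in $\lambda$ yields (\ref{clean}).

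\subsection{Local normalization}

For real $\lambda$, Green's identity reads
\begin{equation}\label{greenid}
\cJ_j(v,w)-\cJ_{j-1}(v,w)=i\ip{v_j}{((K-\lambda)w)_j}-i\ip{((K-\lambda)v)_j}{w_j}.
\end{equation}
For each $j$, start from
\[
\psi^j_m(\lambda)=\frac{D_{mj}(\lambda)\varphi_j}{i\|\varphi_j\|^2}.
\]
This is an analytic family in $\cN(\lambda)$ that equals $\varphi$ at $\lambda_0$. We normalize it in two steps, on a smaller disc independent of $j$.

First divide by the square root of $\cJ_j(\psi^j(\bar\lambda),\psi^j(\lambda))$, which is analytic, uniformly bounded, and equal to $1$ at $\lambda_0$. The function $-i\cJ_j(\psi^j(\bar\lambda),\partial_\lambda\psi^j(\lambda))$ is then real for real $\lambda$. Next multiply $\psi^j$ by the exponential of $-i$ times the integral of this function from $\lambda_0$. We obtain, for real $\lambda$,
\[
\cJ_j(\psi^j,\psi^j)=1,\qquad \cJ_j(\psi^j,\partial_\lambda\psi^j)=0 .
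\]
On the disc, $\|\psi^j_m\|_{\cY_m}\le C$ for $|m-j|\le1$.

Since $\cN(\lambda)$ is one-dimensional, $\psi^{j-1}=q_j\psi^j$ with $q_j$ analytic. We have $q_j(\lambda_0)=1$, and $|q_j|=1$ for real $\lambda$. Apply (\ref{greenid}) with $v=\psi^{j-1}$ and $w=\partial_\lambda v$, so that $(K-\lambda)w=v$. It gives $\bar q_jq_j'=i\rho_j(\lambda)$. Therefore
\begin{equation}\label{qj}
q_j(\lambda_0+\eta)=Q_j(\eta)+O(\eta^3),\qquad
Q_j(\eta)=1+i\rho_j\eta+\tfrac12(i\beta_j-\rho_j^2)\eta^2 .
\end{equation}

\subsection{A bounded corrector}

Let $f=|\varphi|^2\varphi$, and define at $\lambda_0$
\[
y_m=\sum_{j\le m}G^-_{mj}f_j+\sum_{j>m}G^+_{mj}f_j .
\]
By (\ref{Gbd}), both sums converge geometrically and $\|y_m\|_{\cY_m}\le C$. If $f$ is truncated to finitely many slices, (\ref{rankone}) gives
\[
(G^+f)_m=y_m+i\varphi_m\sum_{j\le m}\ip{\varphi_j}{f_j}.
\]
Apply $K-\lambda_0$, use $\ip{\varphi_j}{f_j}=g_j$ near slice $m$, and remove the truncation. The result is
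\begin{equation}\label{corr}
((K-\lambda_0)y)_m+ig_{m+1}W_m\varphi_{m+1}-ig_mW_{m-1}^*\varphi_{m-1}=|\varphi_m|^2\varphi_m .
\end{equation}

\subsection{Locality}

Let $\mathcal G=(K_{\pm\nu}-\lambda)^{-1}$. Conjugation by $\exp[c\min(|m-j|,n)]$ changes $K_{\pm\nu}$ by $O(c)$ in norm, uniformly in $n$. For small $c$, a Neumann series therefore gives $\|\mathcal G_{mj}\|\le Ce^{-c|m-j|}$.

Suppose two edges satisfy (i) with the same constants and agree for $|m-j|\le n$. Mark the second by a tilde, and let $\chi$ be the indicator of $|m-j|<n$. For $f$ supported on slices $j$ and $j+1$,
\[
\chi\mathcal Gf=\tilde{\mathcal G}f+\tilde{\mathcal G}[K_{\pm\nu},\chi]\mathcal Gf .
\]
The commutator is supported at distance about $n$ from $j$. Hence the blocks of $D$ and $\tilde D$ on slices $j,j+1$ differ by $O(e^{-cn})$, uniformly on the disc.

Suppose both edges are also one-way. By (\ref{rankone}) and the lower bound on $\|\varphi_j\|$, they have the same direction when $n$ is large. Moreover $\varphi_j$ and $\tilde\varphi_j$ differ by $O(e^{-cn})$ in $\cX_j$ after a change of phase. The $\cY_j$ bounds then control $g_j$, and Cauchy's estimate controls $\beta_j$. We conclude that
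\begin{equation}\label{local}
|\rho_j-\tilde\rho_j|+|\beta_j-\tilde\beta_j|+|g_j-\tilde g_j|\le Ce^{-cn}.
\end{equation}

\section{The honeycomb band}\label{a:honey}

Take solutions of (\ref{honey}) proportional to $e^{im\omega}$, with $\omega\in[0,\pi]$. For $n\ge1$ define $(I_0b)_n=b_n$ and $(I_1b)_n=b_{n-1}$. Then $I_1$ is unitary and $I_0I_0^*=1$. The Fourier coefficients of $H=\sum_lH_le^{ilz/\epsilon}$ are
\[
H_l=-\begin{pmatrix}0&Z_l\\Z_{-l}^*&0\end{pmatrix},\qquad
Z_l=J_l(\kappa)(I_0+p_lI_1),\qquad p_l=2\cos(\omega-2\pi l/3).
\]
Two steps of averaging \cite{EA} give a periodic unitary conjugation of $K(\omega)$ to
\[
-i\partial_z+H_0+\epsilon H^{(1)}+O(\epsilon^2),\qquad
H^{(1)}=\sum_{l\ne0}\frac{H_lH_{-l}}l=\mathrm{diag}\Big(\sum_{l\ne0}\frac{Z_lZ_l^*}l,\ -\sum_{l\ne0}\frac{Z_l^*Z_l}l\Big).
\]
Because $H$ is bounded, the remainder is bounded in operator norm. It is also analytic in $\omega$ on a fixed strip.

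Only terms odd in $l$ survive in these sums, and
\[
\sum_{l\ne0}\frac{J_l^2p_l}l=2\Gamma\sin\omega,\qquad
\sum_{l\ne0}\frac{J_l^2p_l^2}l=-2\Gamma\sin2\omega .
\]
Put $Z=I_0+p_0I_1$ and
\[
\mathsf Z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
\mathsf Y=\begin{pmatrix}0&I_1\\-I_1^*&0\end{pmatrix}.
\]
Substituting $I_0=Z-p_0I_1$ gives
\[
H_0=-J_0\mathsf Z,\qquad
H^{(1)}=\tilde\alpha\,\mathrm{diag}(-1,1)-2\Gamma\sin\omega\,[\mathsf Z,\mathsf Y],\qquad
\tilde\alpha=6\Gamma\sin2\omega .
\]
Conjugation by the unitary $\exp(-2\epsilon\Gamma J_0^{-1}\sin\omega\,\mathsf Y)$ removes the commutator. Up to $O(\epsilon^2)$, we are left with
\[
\hat H=-J_0\mathsf Z+\epsilon\tilde\alpha\,\mathrm{diag}(-1,1),\qquad
\hat H^2=J_0^2\mathsf Z^2+\epsilon^2\tilde\alpha^2 .
\]

The kernel of $Z$ is spanned by $b_n=(-p_0)^n$ when $|p_0|<1$, that is, for $\pi/3<\omega<2\pi/3$. Otherwise it is trivial. On this kernel $\hat H=\epsilon\tilde\alpha$.

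Since $I_0^*$ and $I_1^*$ are isometries, $\|Z^*a\|\ge|1-|p_0||\,\|a\|$. The rest of the spectrum of $\hat H$ therefore has modulus at least
\[
\min_\omega\big[J_0^2(1-|p_0|)^2+\epsilon^2\tilde\alpha^2\big]^{1/2}=\epsilon\big(3\sqrt3|\Gamma|+o(1)\big).
\]

The equation $\tilde\alpha(\omega)=x$ has exactly one root in $[\pi/3,2\pi/3]$, and it is interior and simple. Outside a fixed neighborhood of this root, $\epsilon x$ is at distance at least $c\epsilon$ from the spectrum of $\hat H$. The same holds for its translates by $\epsilon^{-1}\mathbb Z$, so the $O(\epsilon^2)$ remainder cannot produce a crossing there. Inside the neighborhood, the eigenvalue is isolated by a gap of order one. Analytic perturbation theory gives $\alpha=\epsilon\tilde\alpha+O(\epsilon^2)$, with derivatives. This proves Proposition~\ref{p:honey}.

\section{Asymptotic analysis}\label{a:asym}

\subsection{The residual}

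Introduce the slow variable $s=\mu z$, and put
\[
\eta=i\mu\partial_s,\qquad\cL=K-\lambda_0-\eta .
\]
If $w(s,z)$ is periodic in $z$, then $u^{\rm ap}=e^{-i\lambda_0z}w(\mu z,z)$ satisfies $(-i\partial_z+H)u^{\rm ap}=e^{-i\lambda_0z}\cL w$. We need $\cL w-\sigma|w|^2w$ to be small. Set
\[
t_m=s-\mu\tau_m,\qquad a_m(s)=A(\mu^2m,t_m),\qquad N_m=|a_m|^2a_m .
\]
Write $O_*(\mu^p)$ for a term bounded by $C\mu^p(1+|t_m|)^{-3}$, uniformly in $z$. The $\Sigma$ norm supplies this decay for six derivatives of $A$.

With $Q_m$ from (\ref{qj}),
\[
Q_m(\eta)=1-\mu\rho_m\partial_s+\tfrac12\mu^2(\rho_m^2-i\beta_m)\partial_s^2 .
\]
Taylor's formula gives
\[
Q_ma_{m-1}=A(\mu^2(m-1),t_m)-\tfrac i2\mu^2\beta_mA_{tt}(\mu^2m,t_m)+O_*(\mu^3).
\]
Integrating (\ref{env}) across one step in $X$, we find
\begin{equation}\label{mism}
a_m-Q_ma_{m-1}=i\mu^2\sigma g_mN_m+O_*(\mu^3).
\end{equation}
This uses four derivatives of $A$, so it may be differentiated twice in $s$.

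Let $\Psi^j(\eta)$ be the quadratic Taylor polynomial of $\psi^j(\lambda_0+\eta)$, regarded as a differential operator in $s$. Its constant term is $\varphi$. From $(K-\lambda)\psi^j=0$ we get
\[
(\cL\Psi^ma_m)_m=O_*(\mu^3).
\]
The identity $\psi^{j-1}=q_j\psi^j$ shows that $\Psi^{j-1}-\Psi^jQ_j$ contains only $\eta^3$ and $\eta^4$. Together with (\ref{mism}), this gives
\begin{equation}\label{match}
(\Psi^ja_j-\Psi^{j-1}a_{j-1})_l=i\mu^2\sigma g_jN_j\varphi_l+O_*(\mu^3),\qquad l=j-1,\,j .
\end{equation}

Define $v_m=(\Psi^ma_m)_m$. Then
\begin{align*}
(\cL v)_m={}&(\cL\Psi^ma_m)_m+W_m(\Psi^{m+1}a_{m+1}-\Psi^ma_m)_{m+1}\\
&+W_{m-1}^*(\Psi^{m-1}a_{m-1}-\Psi^ma_m)_{m-1}.
\end{align*}
Use (\ref{match}) and $N_{m\pm1}=N_m+O_*(\mu)$ to obtain
\[
(\cL v)_m=\mu^2\sigma N_m\big(ig_{m+1}W_m\varphi_{m+1}-ig_mW_{m-1}^*\varphi_{m-1}\big)+O_*(\mu^3).
\]

Now take
\[
w_m=\mu v_m+\mu^3\sigma N_my_m .
\]
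We have $(\cL(Ny))_m=N_m((K-\lambda_0)y)_m+O_*(\mu)$. By (\ref{corr}),
\begin{equation}\label{resid}
(\cL w)_m=\mu^3\sigma N_m|\varphi_m|^2\varphi_m+O_*(\mu^4)=\sigma|w_m|^2w_m+O_*(\mu^4).
\end{equation}
The last step uses $w_m=\mu a_m\varphi_m+O_*(\mu^2)$ and the embedding of $\cY_m$ in the bounded functions of $z$.

Set $w_m=0$ for $\mu^2|m|>L'$. For $z\in I_\mu$, the slices adjacent to this cut have $|t_m|\ge c/\mu$. Every term of the residual there is $O_*(\mu)$, and hence $O(\mu^4)$. Consecutive $t_m$ differ by at least $c\mu$, so
\[
\sum_m(1+|t_m|)^{-4}\le C/\mu .
\]
Consequently, on $I_\mu$, the residual of $u^{\rm ap}$ is $O(\mu^{7/2})$ in $\ell^2$, and
\[
\|u^{\rm ap}-\mathcal U[A]\|_{\ell^2}\le C\mu^{3/2},\qquad\|u^{\rm ap}\|_{\ell^\infty}\le C\mu .
\]

\subsection{Proof of Theorem~\ref{t:env}}

At $z=0$ we have $\mu^2|m|\le C\mu|t_m|$. Equation (\ref{env}) therefore gives
\[
|A(\mu^2m,t_m)-A_0(t_m)|\le C\mu(1+|t_m|)^{-2}.
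\]
The same bound holds for $|A_0(t_m)|$ beyond the cut. Thus $e=u-u^{\rm ap}$ satisfies $\|e(0)\|_{\ell^2}\le C\mu^{3/2}$.

Since $H$ is self-adjoint and $\|e\|_{\ell^\infty}\le\|e\|_{\ell^2}$,
\[
\Big|\frac d{dz}\|e\|_{\ell^2}\Big|\le C(\mu+\|e\|_{\ell^2})^2\|e\|_{\ell^2}+C\mu^{7/2}.
\]
On $I_\mu$ we have $|z|\le C\mu^{-2}$. As long as $\|e\|_{\ell^2}\le\mu$, Gronwall's inequality gives $\|e\|_{\ell^2}\le C\mu^{3/2}$. For small $\mu$ this is less than $\mu$, so the bound holds on all of $I_\mu$.

The space $\Sigma$ is an algebra. The linear propagator of (\ref{env}) is $\exp[-\frac i2(\int\beta^\mu)\partial_t^2]$, which is bounded on $\Sigma$ uniformly for bounded $X$. Contraction in Duhamel's formula gives the local existence statement.

It remains to check the size of the pulse. The power of $\varphi(z)$ in slices $j<m\le l$ has mean $\tau_l-\tau_j$. Its $z$ derivative is a difference of two bounded fluxes. It therefore equals $\tau_l-\tau_j+O(1)$ for every $z$. Summation by parts gives $\|u^0\|^2_{\ell^2}=\mu\int|A_0|^2dt+O(\mu^2)$.

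\subsection{Proof of Theorem~\ref{t:avg}}

Define
\[
\tilde A=\bar A-\frac i2\,\bar A_{tt}\int_0^X(\beta^\mu-\bar\beta)+i\sigma|\bar A|^2\bar A\int_0^X(g^\mu-\bar g).
\]
Because $\bar A$ is Schwartz, $\|\tilde A-\bar A\|_\Sigma\le C\delta$. Differentiating in $X$ shows that $\tilde A$ solves (\ref{env}) with a residual $O(\delta)$ in $\Sigma$, and $\tilde A(0)=A_0$.

Duhamel's formula and Gronwall's inequality then show that, for small $\delta$, the solution $A$ of (\ref{env}) exists on $|X|\le L'$ with $\|A-\bar A\|_\Sigma\le C\delta$. Theorem~\ref{t:env} applies. Since $\|\mathcal U[A]-\mathcal U[\bar A]\|_{\ell^2}\le C\mu^{1/2}\delta$, we obtain (\ref{avgerr}).

\section{Defect estimates}\label{a:def}

\subsection{Proof of Theorem~\ref{t:def}(a)}

A finite defect is compact as a map from $\bigoplus\cY_m$ to $\cH$, by Rellich's theorem in $z$. Hence $(K+V)_{-\nu}-\lambda$ is Fredholm of index zero. A kernel element corresponds to a solution $w=G^+f$ with $f=-Vw$.

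To the left of the defect, $w$ decays exponentially. To the right, $w=G^-f+i\varphi\ip\varphi f$, and the first term decays. By (\ref{greenid}) for $K+V$, the flux of $w$ is constant. Its limits at the two ends are $0$ and $|\ip\varphi f|^2$. Thus $\ip\varphi f=0$ and $w\in\cH$. So (i) holds for $H+V$ unless $\lambda$ is an eigenvalue.

Under (i), $K-\lambda$ is onto in the spaces with weight $e^{-\nu|m|}$. Indeed, apply $G^+$ to the right half of the source and $G^-$ to the left half. Hence $\dim\cN(\lambda)$ is a Fredholm index, and the compact perturbation $V$ does not change it. This proves (ii). Conversely, a one-way edge has no eigenvalue at $\lambda$, because $\cN(\lambda)$ is spanned by a state of nonzero flux.

The self-adjoint operator $K+V$ has at most countably many eigenvalues. So $(K+V)_{-\nu}-\lambda$ is invertible for some $\lambda$ in the disc $|\lambda-\lambda_0|<1/M$. By the analytic Fredholm theorem the exceptions are discrete in that disc. They are finite in number in the smaller closed interval.

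Finally, let $G_V^+$ be the Green operator with the defect, and put $w=\varphi-G_V^+V\varphi$. It solves $(K+V-\lambda)w=0$ and is asymptotic to $\varphi$ on the left. Its flux is therefore $1$. The sum $w+G^+Vw$ solves the unperturbed equation and has the same left asymptotics, so it equals $\varphi$. On the right, $w$ is thus $S\varphi$ plus an exponentially decaying term, with $S=1-i\ip\varphi{Vw}$. Conservation of flux gives $|S|=1$, which proves (\ref{scat}).

\subsection{Proof of Theorem~\ref{t:def}(b)}

Choose real functions $\theta_a(m)$ with $\sum_a\theta_a^2=1$, bounded overlap and increments $O(1/\ell)$. Let each be supported on at most $\ell-2$ consecutive slices. Applying (i) for the model edges to each $\theta_aw$ gives
\[
\|w\|^2\le M^2\sum_a\|(K_{\pm\nu}-\lambda_0)\theta_aw\|^2
\le2M^2\|(K_{\pm\nu}-\lambda_0)w\|^2+C\ell^{-2}\|w\|^2 .
\]
For large $\ell$, both $K_\nu-\lambda_0$ and its adjoint are bounded below by $1/(2M)$. This proves (i) for $H$.

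By the locality estimate of Appendix~\ref{a:green}, which uses only (i), $\Pi_j$ is within $Ce^{-c\ell}$ of the rank-one projection of a model edge. This proves (ii). The same estimate for $D_{jj}$ shows that the direction agrees.

For small $\varepsilon_0$, a Neumann series preserves (i), with constant $4M$, along the path $H+qE$, $0\le q\le1$. The operators $\Pi_j$ and $D_{jj}$ vary continuously along it. The rank and the direction are therefore preserved.

\subsection{Proof of Theorem~\ref{t:rand}}

Let $\zeta_m$ be any one of $\rho_m,\beta_m,g_m$. Let $\zeta_m^n$ be its conditional expectation given the independent variables within distance $n$ of $m$, and put $\zeta_m^{-1}=\mathbb E\zeta_m$. By (\ref{local}),
\[
\zeta_m-\mathbb E\zeta_m=\sum_{n\ge0}\Delta^n_m,\qquad
\Delta_m^n=\zeta_m^n-\zeta_m^{n-1},\qquad |\Delta_m^n|\le Ce^{-cn}.
\]
For fixed $n$, the $\Delta^n_m$ are centered. They are independent along each residue class of $m$ modulo $2n+1$. Doob's inequality on each class gives
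\begin{equation}\label{doob}
\Big\|\max_{l\le N}\Big|\sum_{m=1}^l\Delta_m^n\Big|\,\Big\|_{L^2(\mathbb P)}\le C(n+1)e^{-cn}\sqrt N .
\end{equation}
The same bound holds for negative $m$. Summing over $n$ with $N=\lceil L'/\mu^2\rceil$ gives $\mathbb E\delta\le C\mu$. Markov's inequality and Theorem~\ref{t:avg} yield the error bound.

For fixed $n$, the sequence $\rho_m^n$ is stationary, bounded and finitely dependent. Its centered partial sums obey Donsker's theorem, with variance $\sum_m\mathrm{Cov}(\rho^n_0,\rho^n_m)$ \cite{Billingsley}. By (\ref{doob}), the remaining terms are uniformly small in the diffusive scaling as $n\to\infty$. By (\ref{local}), the variances converge to $\varsigma^2$. This proves the Brownian limit.

\end{document}
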